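# Thick points of the Brownian sheet in critical and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $N$-parameter Brownian sheet in $\mathbb R^d$ has $k$-multiple points for every $k$ exactly when $d\le 2N$. For all $N\ge2$ and $d\ge 2N$, we show that the largest time it spends in a ball of radius $r$ is asymptotic to $Kr^{2N}\log^N(1/r)$. We identify $K$ and find the Hausdorff dimension of the thick points. The constant is given by a variational formula, with one exception: the two-parameter sheet in $\mathbb R^4$ obeys the same law as planar Brownian motion. In particular, that law fails in the critical dimension $d=2N$ as soon as $N\ge3$.

## 1. Introduction and main theorems

Let $B$ be an $N$-parameter Brownian sheet in $\mathbb R^d$. Its components are independent continuous centered Gaussian fields with covariance $\prod_\ell (s_\ell\wedge t_\ell)$. We write $|\cdot|$ for Lebesgue measure and $D(x,r)$ for closed balls. For a box $Q$, let
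$$\mu_Q(E)=|\{\mathbf t\in Q: B(\mathbf t)\in E\}|.$$
Fix $R=\prod_\ell[a_\ell,b_\ell]$ with $0<a_\ell<b_\ell$, and set $\mu=\mu_R$.

The sheet has $k$-multiple points if and only if $(k-1)d<2kN$. This is due to Khoshnevisan [15] away from equality. The cases of equality were settled by Dalang, Khoshnevisan, Nualart, Wu and Xiao [6] for $k=2$, and by Dalang and Mueller [7] in general. These critical dimensions decrease to $2N$ as $k\to\infty$. We study the quantitative form of the problem: how much of the parameter set can $B$ send into one small ball?

If $d<2N$, then $B$ has a continuous local time [12], and the answer is of order $r^d$. For $N=1$, Dembo, Peres, Rosen and Zeitouni [8, 9] solved problems of Taylor and of Perkins and Taylor by showing that the answer is a constant times $r^2\log(1/r)$ if $d\ge3$, and $2r^2\log^2(1/r)$ if $d=2$. They also found the dimension of the thick points. The planar theory has since been developed much further; see [1, 13]. Related work treats thick points of Brownian intersections [16], upper tails of local times of additive processes when $d<2N$ [4], and self-intersections in the critical dimension, where a Sobolev constant appears [3]. We know of no earlier solution for the sheet with $N\ge2$ and $d\ge2N$.

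Let $\mathcal E(f)=\frac12\int|\nabla f|^2$. For bounded, compactly supported $g\ge0$ and $2n\le d$, define
$$\Lambda_n(g)=\sup\{(g*f_1^2*\cdots*f_n^2)(0): f_i\in C_c^\infty(\mathbb R^d),\ \mathcal E(f_i)\le1\}.$$
This is finite by the Sobolev and Young inequalities. Set
$$
\begin{aligned}
K&=2^N\Lambda_N(1_{D(0,1)}), & \zeta(\theta)&=2N(1-\theta^{1/N}) &&\text{if }(N,d)\ne(2,4),\\
K&=2, & \zeta(\theta)&=4(1-\theta) &&\text{if }(N,d)=(2,4),
\end{aligned}
$$
and
$$\Phi(r)=(a_1\cdots a_N)^{1-N}K\,r^{2N}\log^N(1/r).$$

**Theorem 1.1.** *Let $N\ge2$ and $d\ge2N$. Almost surely,*
$$\lim_{r\to0}\ \sup_{x\in\mathbb R^d}\frac{\mu(D(x,r))}{\Phi(r)}=1 .$$

**Theorem 1.2.** *Let $N\ge2$, $d\ge2N$ and $0<\theta<1$. Almost surely,*
$$\dim_H\Big\{x:\limsup_{r\to0}\frac{\mu(D(x,r))}{\Phi(r)}\ge\theta\Big\}=\zeta(\theta).$$

Here is an informal explanation. Locally, $B$ is a sum of $N$ Brownian motions. Each of them can linger for a time of order $r^2\log(1/r)$ in a region of size $r$, and this produces the variational constant. When $d=2N$, the sheet can instead return to a ball on all scales, which gives order $r^{2N}\log^2(1/r)$. For $N\ge3$ the first mechanism wins. For $N=2$ the orders coincide, and the sharp Sobolev inequality in $\mathbb R^4$ [17],
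$$\|f\|_4^4\le \frac{3}{8\pi^2}\,\mathcal E(f)^2,\tag{1.1}$$
decides the matter. The first mechanism gives the constant $3/4$, the second gives $2$, and mixing them gains nothing.

We deduce both theorems from the next two. In their statements, $N\ge2$, $d\ge2N$, $R=[1,b]^N$ and $r_n=e^{-\sqrt n}$.

**Theorem 1.3.** *Let $\theta,\varepsilon>0$. Almost surely, for all large $n$,*
$$|\{x:\mu(D(x,r_n))\ge\theta\Phi(r_n)\}|\le r_n^{\,d-\zeta(\theta)-\varepsilon}.$$

**Theorem 1.4.** *Let $0<\theta<1$, $0<s<\zeta(\theta)$ and $\varepsilon>0$. There are $0<c\le\delta<1$ with the following property. Put $h=r^{2\delta}$ and $Q=[1,1+h]^N$. On an event of probability $r^{o(1)}$, which depends only on the increments of $B$ in $Q$, there is a probability measure $\varpi$ such that*
$$\iint(r+|x-y|)^{-s}\,\varpi(dx)\varpi(dy)\le h^{-N}r^c,$$
*and such that $\varpi$-almost every $x$ satisfies $\mu_Q(D(x,r))\ge\theta\Phi(r)$ and $\operatorname{dist}(x,B(Q))\le\varepsilon r$.*

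The excursion counts used in [9] are not available for the sheet. We condition instead on all but one of the Brownian motions. The remaining one then moves in a random potential, and we estimate the Green operator of that potential. For the lower bound when $(N,d)=(2,4)$, we keep the idea of a second moment with a barrier from [9], but we obtain the two-point estimate from a Feynman–Kac formula with a signed potential.

Section 2 derives Theorems 1.1 and 1.2 from Theorems 1.3 and 1.4. Section 3 contains the estimates on potentials. Sections 4 and 5 prove Theorems 1.3 and 1.4.

## 2. Proof of Theorems 1.1 and 1.2

By scaling, we may assume that all $a_\ell=1$. By monotonicity, it suffices to consider $R=[1,b]^N$, and for the lower bounds we may take $b$ close to $1$.

*Upper bounds.* Let $\theta'<\theta$, and let $\varepsilon$ be small. Suppose that $\mu(D(x,r))\ge\theta\Phi(r)$ with $r$ small, and choose $r_n\in[(1+\varepsilon)r,(1+2\varepsilon)r]$. Then $D(x,\varepsilon r_n/2)$ lies in the set of Theorem 1.3 for $\theta'$. If $\theta'>1$, then $\zeta(\theta')<0$, and this is impossible for large $n$. If $\theta<1$, all such $x$ are covered by $O(r_n^{-\zeta(\theta')-\varepsilon})$ balls of radius $r_n$. Since every positive power of $r_n$ is summable, both upper bounds follow.

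*Lower bounds.* Use the notation of Theorem 1.4, with $r=r_n$ and $b^{N/2}\le1+\varepsilon\le2$. Divide $R$ into congruent cubes $C$ of side $h'\asymp hr^{-c/2N}$. Along its diagonal, each $C$ contains $r^{-c/3N}$ boxes $\prod_\ell[u_\ell,u_\ell(1+h)]$, each lying above the preceding one in every coordinate.

The increments in such a box are determined by the white noise on $[0,(1+h)\mathbf u]\setminus[0,\mathbf u]$. These sets are disjoint, so the boxes are independent. Each box is a scaled copy of $Q$, with a spatial factor in $[1,1+\varepsilon]$ and a volume factor at least $1$.

By the Borel–Cantelli lemma, for all large $n$, every $C$ therefore has a probability measure $\varpi_C$ that satisfies the energy bound of Theorem 1.4 and is carried by points $x$ with
$$\mu(D(x,(1+\varepsilon)r))\ge\theta\Phi(r),\qquad \operatorname{dist}(x,B(C))\le2\varepsilon r .$$
Since $r_{n+1}/r_n\to1$, this completes the proof of Theorem 1.1.

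For Theorem 1.2, take an even continuous $\chi$ with $1_{D(0,3\varepsilon r)}\le\chi\le1_{D(0,4\varepsilon r)}$, and set
$$g_C(y)=\int\frac{\chi(y-x)}{\chi*\mu(x)}\,\varpi_C(dx),\qquad g_n=\sum_C|C|\,g_C .$$
The modulus of continuity of $B$ gives $\chi*\mu(x)\ge r^{2N+o(1)}$, and Theorem 1.1 gives $\sup_y\mu(D(y,\rho))\le\rho^{2N-o(1)}$ as $\rho\to0$. Let $I_s$ denote the energy for the kernel $|x-y|^{-s}$. As $s<2N$, these bounds imply $I_s(g_C\mu)\le h^{-N}r^{c-o(1)}$.

The probability measure $g_C\mu$ is supported within $\rho_n=\sqrt{h'}\log(1/r)$ of every point of $B(C)$. Hence $g_n\mu\to\mu$ weakly, and
$$(g_n\mu)(D(y,\rho))\le\mu(D(y,2\rho))\qquad(\rho\ge\rho_n).\tag{2.1}$$
Moreover, the support of $g_C\mu$ comes within $\rho_n$ of at most $r^{-o(1)}$ of the others. By the Cauchy–Schwarz inequality for energies, pairs at distance less than $\rho_n$ contribute at most
$$r^{-o(1)}\sum_C|C|^2h^{-N}r^c=r^{c/2-o(1)}$$
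to $I_s(g_n\mu)$. Together with (2.1), this shows that the energies are uniformly small near the diagonal. Consequently, for every continuous $F\ge0$, the mass and the energy of $Fg_n\mu$ converge to those of $F\mu$.

We can now choose $n_1<n_2<\cdots$ so that the measures $g_{n_1}\cdots g_{n_j}\mu$ have bounded energies, and masses bounded away from $0$ and $\infty$. A weak limit is nonzero, has finite $s$-energy, and is carried by $\bigcap_j\operatorname{supp}g_{n_j}$. Each $y\in\operatorname{supp}g_n$ satisfies $\mu(D(y,(1+5\varepsilon)r_n))\ge\theta\Phi(r_n)$. So the set in Theorem 1.2 at level $\theta(1+5\varepsilon)^{-2N}$ has dimension at least $s$. Since $\zeta$ is continuous, the theorem follows. ∎

## 3. Potentials of occupation measures

From now on $d\ge4$, and $W,W_1,W_2,\dots$ are independent standard Brownian motions in $\mathbb R^d$. The heat kernel is $p_t$, and $G=\int_0^\infty p_t\,dt$. For $d=4$, $G(x)=1/(2\pi^2|x|^2)$. Let $\varphi_a$ be the uniform probability density on $D(0,a)$, and let $\varphi=\varphi_1$. Sums and suprema over scales $\rho$ in Sections 3 and 4 run over $2^{\mathbb Z}$.

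To a bounded, compactly supported $V\ge0$, we associate
$$\nu(dy)=V(y)\,dy,\qquad \mathcal Kf=G*(fV),\qquad U_\rho=(G1_{D(0,\rho)})*V .$$
We use Schur's test for the norms of kernels, and the following classical facts (see [5] for the first two).

- **(F1)** $\Lambda_1(V)$ is the norm of $\mathcal K$ on $L^2(\nu)$. Also, $E\exp(\gamma\int_0^\infty V(z+W_s)\,ds)=\sum_m\gamma^m\mathcal K^m1(z)$, and this is bounded in $z$ if $\gamma\Lambda_1(V)<1$.
- **(F2)** (Khas'minskii.) Let $\mathcal A$ be continuous, increasing and adapted, with $\mathcal A_0=0$. If $E(\mathcal A_\infty-\mathcal A_\sigma\mid\mathcal F_\sigma)\le\kappa$ for all stopping times $\sigma$, then $E\exp(\mathcal A_\infty/2\kappa)\le2$.
- **(F3)** If $d=4$, then almost surely, uniformly in $|y|\le1$ and $0<\rho\le e^L$,
$$\int_0^\infty\big((G1_{D(0,\rho)})*\varphi\big)(y+W_s)\,ds=\frac{\log_+\rho}{2\pi^2}+o(L).$$

Here $\log_+=\max(\log,0)$. Fact (F3) is the ergodic theorem for Brownian scaling, applied to $\int G(W_s)1_{\{1<|W_s|\le\rho\}}ds$, whose mean is $\log\rho/(2\pi^2)$.

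Let $L$ be a large parameter, and let $1\le T\le e^{AL}$ with $A$ fixed. Let $\mu_i$ be the occupation measure of $W_i$ on $[0,T]$. Put $m_n=\mu_1*\cdots*\mu_n$ and $m_0=\delta_0$. A statement holds *with overwhelming probability* (w.o.p.) if, for every $A'$, its constants can be chosen so that it fails with probability at most $e^{-A'L}$ for large $L$. This notion allows intersections of $e^{O(L)}$ statements. For instance, w.o.p. the paths stay in $D(0,L\sqrt T)$.

**Lemma 3.1.** *Let $k_n(x)=(1+|x|^2)^{-n}$. If $2\le2n<d$, then w.o.p. $\sup k_n*m_n\le CL^n$.*

*Proof.* It suffices to consider $e^{O(L)}$ lattice points $z$. For $n=1$, the function $u=k_1^{1/2}$ satisfies $\nabla^2u\le-k_1u$. Thus
$$u(W_t-z)\exp\Big(\tfrac12\int_0^tk_1(W_s-z)\,ds\Big)$$
is a supermartingale. The claim follows, since w.o.p. $u(W_T-z)\ge e^{-CL}$. For $n\ge2$ we have $G*k_n\le Ck_{n-1}$. Condition on $m_{n-1}$, and apply (F2) to $W_n$ with $\kappa=CL^{n-1}$. ∎

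Let $n\ge2$ and $2n\le d$, and let $g\ge0$ be bounded with compact support. Set
$$V=g*m_{n-1},\qquad M=L^{n-1}.$$
Both $g$ and $G*g$ are $O(k_{n-1})$. So Lemma 3.1 gives, w.o.p.,
$$G*V\le C_0M,\qquad V\le C_0M,\qquad \nu(D(z,\rho))\le C_0M\rho^{2n-2}\quad\text{for all }z,\rho.\tag{3.1}$$

The next lemma, which is deterministic, bounds powers of $\mathcal K$ by quantities that involve only one scale. For $0<\delta<1$, put
$$\lambda(z,\rho)=\sup_{\mathcal E(f)\le1}\int_{D(z,\rho)}(\varphi_{\delta\rho/2}*f)^2\,d\nu .$$
Given a function $q(\rho)\ge0$, put
$$E(z,\rho)=\{y\in D(z,\rho):U_{\delta\rho}(y)>q(\rho)\}.$$

**Lemma 3.2.** *Given $C_0,\varepsilon>0$, there are $k\in\mathbb N$ and $\eta>0$ such that the following holds for all $V,M,\delta,q$ and $z$. If $G*V\le C_0M$ and*
$$\sum_\rho\rho^{2-d}\nu(E(z,\rho))\le\eta M,\tag{3.2}$$
*then*
$$(\mathcal K^k1(z))^{1/k}\le\sup_\rho\,[q(\rho)+\lambda(z,\rho)]+\varepsilon M .$$

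*Proof.* Take $M=1$, and let $k$ be a power of $2$. Let $\beta$ be the supremum plus $\varepsilon/2$. We may assume $\beta\le C_0$. By the mean value property,
$$G\le\varphi_{\delta\rho/2}*G*\varphi_{\delta\rho/2}+G1_{D(0,\delta\rho)}.$$
Consider these kernels on $L^2$ of $\nu$ restricted to $D(z,\rho)\setminus E(z,\rho)$. The first kernel on the right has norm at most $\lambda(z,\rho)$, by duality. The second has norm at most $q(\rho)$, by Schur's test. So $G$ has norm at most $\beta$ there.

Now $\mathcal K^k1(z)$ is the integral of $\prod_iG(y_i-y_{i-1})\nu(dy_i)$ over chains $z=y_0,y_1,\dots,y_k$. Say that a step has size $\rho$ if its length is in $(\rho/2,\rho]$. Start a new piece of the chain at each step whose size exceeds all earlier sizes. Suppose that there are $j$ pieces, and that piece $p$ has $n_p$ steps, the first of size $\rho_p$. This piece lies in $D(z,s_p\rho_p)$, where
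$$s_p=\sum_{i\le p}2^{i-p}n_i\le k,\qquad \sum_ps_p\le2k .$$

Bound the kernel of the first step by $C\rho_p^{2-d}$, and distinguish whether the piece visits $E(z,k\rho_p)$. Whatever its starting point, the integral over the piece is at most
$$C\rho_p^{2-d}\big[\beta^{n_p-1}\nu(D(z,s_p\rho_p))+kC_0^{n_p-1}\nu(E(z,k\rho_p))\big]\le s_p^d\beta^{n_p-1}a(\rho_p),$$
where
$$a(\rho)=C\rho^{2-d}\Big[\int\Big(1+\frac{|y-z|}\rho\Big)^{-d}\nu(dy)+k\Big(\frac{2C_0}\varepsilon\Big)^k\nu(E(z,k\rho))\Big].$$
The first terms sum over $\rho$ to at most $C\,G*V(z)$. If $\eta$ is small in terms of $k$, then $\sum_\rho a(\rho)\le C_1$, with $C_1$ independent of $k$. The $\rho_p$ are strictly increasing, so
$$\mathcal K^k1(z)\le\sum_{j=1}^k\binom kj\Big(\frac{2k}j\Big)^{dj}\beta^{k-j}\frac{C_1^j}{j!}\le\beta^k\sum_{j=1}^k\Big(\frac{Ck^{d+1}}{j^{d+2}}\Big)^j=\beta^ke^{o(k)} .$$
Now take $k$ large. ∎

**Lemma 3.3.** *Let $V=g*m_{n-1}$ as above, and let $\varepsilon,\eta>0$. If $(n,d)\ne(2,4)$, set $q(\rho)=\varepsilon M$. If $(n,d)=(2,4)$, assume that $g=\varphi$ and $T\le Ce^{2L}$, and set*
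$$q(\rho)=\pi^{-2}\min(\log_+\rho,L)+\varepsilon L.$$
*Then w.o.p., for a sufficiently small constant $\delta$, (3.2) holds for every $z$.*

*Proof.* Suppose first that $2n<d$. By (3.1), $\rho^{2-d}\nu(D(z,\rho))\le CM\min(\rho^2,\rho^{-1})$, so only a bounded range of $\rho$ matters. In that range $U_{\delta\rho}\le CM\delta^2\rho^2$, and $E(z,\rho)$ is empty for small $\delta$.

Let now $2n=d$. Write $V=V'*\mu_{n-1}$ with $V'=g*m_{n-2}$, condition on $V'$, and write $W$ for $W_{n-1}$. If $n\ge3$, Lemma 3.1 lets us assume that
$$G*G*V'\le CM/L.\tag{3.3}$$
Scales $\rho<1/L$ contribute $o(M)$ to (3.2). So do scales $\rho>e^L$ when $n=2$, and we omit these below. After doubling the radii, it is enough to treat $e^{O(L)}$ grid points $z$.

Let $V^s$ and $U^s_\rho$ be defined using only $W$ on $[0,s]$. If $U_{\delta\rho}(y+W_s)>q(\rho)$, then either the past or the future of $s$ contributes more than $q(\rho)/2$. By time reversal, it therefore suffices to show that w.o.p. $\mathcal A_T\le\eta M/4$, where
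$$\mathcal A_t=\int_0^t ds\int V'(y)\,dy\sum_\rho\rho^{2-d}\,1_{\{|y+W_s-z|\le2\rho\}}1_{\{U^s_{\delta\rho}(y+W_s)>q(\rho)/2\}} .$$
We stop $\mathcal A$ at time $T$, or earlier if $\sup G*V^s$ exceeds $C_0M$.

Let $\sigma$ be a stopping time that precedes this time. We claim that, uniformly in $t,\rho$ and $y\in\operatorname{supp}V'$,
$$P\big(U^{\sigma+t}_{\delta\rho}(y+W_{\sigma+t})>q(\rho)/2\mid\mathcal F_\sigma\big)\le C\delta^2\rho^2/t+o(1).\tag{3.4}$$
Since $p_t\le CG/t$, the part of the potential created before $\sigma$ has conditional mean at most $C\delta^2\rho^2M/t$. The part created after $\sigma$ has the law of $\int_0^t((G1_{D(0,\delta\rho)})*V')(y+W_u)\,du$. If $n\ge3$, its mean is $O(M/L)$ by (3.3). If $n=2$, it is controlled by (F3). Markov's inequality now gives (3.4).

*Case $n\ge3$.* By (3.4),
$$E(\mathcal A_\infty-\mathcal A_\sigma\mid\mathcal F_\sigma)\le\int V'(y)I(y+W_\sigma-z)\,dy,$$
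where
$$I(x)=\int_0^\infty dt\sum_\rho\rho^{2-d}\min\{P(|x+W_t|\le2\rho),\ C\delta^2\rho^2/t+o(1)\}.$$
We have $I(2x)=2^{4-d}I(x)$. Without the second term in the minimum, $I$ is at most $C\,G*G$. By dominated convergence on $1\le|x|\le2$, we get $I\le\eta'G*G$, where $\eta'$ is as small as we wish when $\delta$ is small and $L$ is large. By (3.3), fact (F2) applies with $\kappa=C\eta'M/L$, and the claim follows.

*Case $n=2$.* Divide time into steps. A step that starts at $\sigma$, with $\varrho=\max(4,|W_\sigma-z|)$, ends when time $\varrho^2$ has elapsed or $W$ has moved a distance $\varrho/4$. With conditional probability at least $c$, a step adds at least $c$ to $\int k_1(W_s-z)\,ds$. By Lemma 3.1, w.o.p. at most $CL$ steps begin before $T$.

During a step, the density of $\mathcal A$ is at most $C\varrho^{-2}$, so the increment of $\mathcal A$ is bounded by a constant. For small $\tau$, the first $\tau\varrho^2$ units of time and the scales $\rho\notin[\tau\varrho,\varrho/\tau]$ contribute at most $C\tau$. By (3.4), the rest has conditional mean at most $C\tau^{-2}(\delta^2\tau^{-3}+o(1))$.

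Thus the increments are bounded and have arbitrarily small conditional means. For any prescribed $\gamma$, we can choose $\tau$ and then $\delta$ so that each increment $\xi$ satisfies $E(e^{\gamma\xi}\mid\mathcal F_\sigma)\le2$. The sum of $CL$ increments then exceeds $\eta L/4$ with probability at most $2^{CL}e^{-\gamma\eta L/4}$. ∎

It remains to handle $\lambda$. Sobolev's inequality gives $\lambda(z,\rho)\le C_\delta\rho^{2-d}\nu(D(z,\rho))$. Given $\varepsilon>0$, (3.1) and $\nu(\mathbb R^d)=CT^{n-1}$ imply that $\lambda(z,\rho)\le\varepsilon M$ unless
$$c\le\rho\le C\quad(\text{if }2n<d),\qquad c\le\rho\le\sqrt T\quad(\text{if }2n=d).\tag{3.5}$$

**Lemma 3.4.** *Fix $\delta$, the constants in (3.5), and $\Lambda>\Lambda_n(g)$. There are finitely many continuous, compactly supported $\psi_i\ge0$, with $\Lambda_{n-1}(\psi_i)<\Lambda$, such that for $V=g*m$, for $\rho$ as in (3.5) and for $|z'-z|\le\rho$,*
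$$\lambda(z,\rho)\le\max_i\ \rho^{2-2n}\int\psi_i\Big(\frac{z'-w}\rho\Big)\,m(dw).$$
*The $\psi_i$ do not depend on $T$ or on the measure $m$.*

*Proof.* Take a continuous $\chi$ with $1_{D(0,2)}\le\chi\le1_{D(0,3)}$. The inequality holds if the maximum is replaced by the supremum over all functions
$$\psi(x)=\rho^{2n-2}\big(g*[\chi(\cdot/\rho)(\varphi_{\delta\rho/2}*f)^2]\big)(\rho x),\qquad\mathcal E(f)\le1 .$$
By scaling, $\Lambda_{n-1}(\psi)\le\Lambda_n(g)$. These functions are supported in a fixed ball. By Sobolev's inequality, they are uniformly bounded and equicontinuous. This includes large $\rho$ when $2n=d$, because $f\mapsto\rho^{(d-2)/2}f(\rho\,\cdot)$ preserves $\mathcal E$. Take a fine finite net, and add a small multiple of a cutoff function to each of its members. ∎

## 4. Proof of Theorem 1.3

We begin with sums of independent Brownian motions.

**Proposition 4.1.** *Let $n\ge1$, $2n\le d$ and $(n,d)\ne(2,4)$. Let $\Lambda>\Lambda_n(g)$ and $A<\infty$. For all large $y$ and $1\le T\le\exp(Ay^{1/n})$,*
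$$E\,|\{g*m_n\ge y\}|\le T^n\exp\big(-n(y/\Lambda)^{1/n}\big).$$

*Proof.* Write $Y=g*m_n$ and $V=g*m_{n-1}$, so that $Y(x)=\int_0^TV(x-W_n(s))\,ds$. For any nonnegative $V_1,V_2$, with corresponding functionals $Y_1,Y_2$, the substitution $z=x-W_n(s)$ gives
$$\int Y_1(x)1_{\{Y_2(x)\ge y\}}\,dx=\int_0^Tds\int V_1(z)\,1_{\{\int_0^TV_2(z+W_n(s)-W_n(s'))\,ds'\ge y\}}\,dz.\tag{4.1}$$
The inner time integral splits at $s$ into integrals along two independent Brownian motions started at $z$. For $n=1$, the proposition follows from (4.1) and (F1).

Let $n\ge2$, and argue by induction. Put $L=y^{1/n}$, so that $y=LM$, and fix $\Lambda_n(g)<\Lambda'<\Lambda$. Since $|\{Y\ge y\}|\le CT^n$, we may discard events of probability $e^{-A'L}$ with $A'$ large. So we assume (3.1), which fixes $C_0$. For small $\varepsilon$, Lemmas 3.2 and 3.3 allow us to assume also that
$$\beta(z):=(\mathcal K^k1(z))^{1/k}\le\sup_\rho\lambda(z,\rho)+2\varepsilon M\quad\text{for all }z.$$
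The expectations below are restricted to this event, which is independent of $W_n$.

Fix $u\ge\varepsilon$, and let $Z_\rho=\{z:\lambda(z,\rho)>uM\}$. Only the $O(L)$ scales in (3.5) matter. By (3.1), $\nu(Z_\rho)$ is at most $CM\rho^{2n-2-d}$ times the volume of the $\rho$-neighbourhood of $Z_\rho$. We bound this volume by Lemma 3.4, Brownian scaling and the induction hypothesis with horizon $\max(1,T/\rho^2)$. This gives
$$E\,\nu\{z:\sup_\rho\lambda(z,\rho)>uM\}\le L^CT^{n-1}\exp\big(-(n-1)(u/\Lambda')^{1/(n-1)}L\big).\tag{4.2}$$

For $1\le i\le I=\lceil C_0/\varepsilon\rceil$, let $S_i=\{(i-1)\varepsilon M<\beta\le i\varepsilon M\}$. Let $Y_i$ and $Y_{\le i}$ be the functionals of $V1_{S_i}$ and $V1_{\{\beta\le i\varepsilon M\}}$. If $Y(x)\ge y$, the largest $i$ with $Y_i(x)\ge1$ satisfies $Y_{\le i}(x)\ge y-I$. Hence
$$|\{Y\ge y\}|\le\sum_i\int Y_i1_{\{Y_{\le i}\ge y-I\}}.$$

On $\{\beta\le i\varepsilon M\}$, the Green operator $\mathcal K_i$ of the second potential satisfies $\mathcal K_i^k1\le(i\varepsilon M)^k$ and $\mathcal K_i1\le C_0M$. So the series in (F1) is bounded there by a constant when $\gamma=1/((i+1)\varepsilon M)$. By (4.1),
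$$E|\{Y\ge y\}|\le CT\sum_iE\nu(S_i)\,e^{-L/((i+1)\varepsilon)}.$$
Use (4.2) with $u=(i-3)\varepsilon$ if $i>3$, and use $\nu(\mathbb R^d)=CT^{n-1}$ otherwise. The result is at most $L^CT^ne^{-\kappa L}$, where
$$\kappa=\inf_{u\ge0}\Big[(n-1)(u/\Lambda')^{1/(n-1)}+\frac1{u+4\varepsilon}\Big].$$
As $\varepsilon\to0$, $\kappa$ tends to $n(\Lambda')^{-1/n}$, by the arithmetic–geometric mean inequality. ∎

*Proof of Theorem 1.3 when $(N,d)\ne(2,4)$.* On $R$ we have the standard decomposition [14]
$$B(\mathbf t)=B(\mathbf 1)+\sum_{\ell=1}^N W_\ell(t_\ell-1)+Z(\mathbf t),\tag{4.3}$$
in which all terms are independent centered Gaussian fields. The $m$th moment of $\mu(D(x,r))$ is an integral of probabilities that $(B(\mathbf t^i)-x)_{i\le m}$ lies in a product of centered balls. By Anderson's inequality [2], removing $Z-x$ can only increase these probabilities.

Put $L=\log(1/r)$, $T=(b-1)r^{-2}$ and $Y=1_{D(0,1)}*m_N$. Since $B(\mathbf 1)$ has a bounded density, scaling gives
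$$E\,\mu(D(x,r))^m\le Cr^{d+2Nm}\,E\int Y^m .$$
Take $m=\lceil2\theta^{1/N}L\rceil$, and write $\Lambda_N=\Lambda_N(1_{D(0,1)})$. We integrate Proposition 4.1 over $y\ge(cL)^N$, with $c$ small, and use $\int Y=CT^N$ for smaller $y$. By Stirling's formula,
$$E\int Y^m\le T^N\Lambda_N^m\,(m/e)^{Nm}e^{o(L)}.$$
Markov's inequality now gives, uniformly in $x$,
$$P\{\mu(D(x,r))\ge\theta\Phi(r)\}\le r^{d-2N}e^{-Nm+o(L)}=r^{d-\zeta(\theta)+o(1)}.$$
Since $B(R)$ is bounded, it suffices to integrate over $x$ in fixed balls and apply the Borel–Cantelli lemma. ∎

The exceptional case needs two more lemmas. The first allows potentials of either sign, which will matter in Section 5.

**Lemma 4.2.** *Let $H_t(x)$ be bounded and integrable on $[0,T]\times\mathbb R^d$. Suppose that $\int(H_t+\varepsilon|H_t|)f^2\le\mathcal E(f)$ for all $t$ and $f$. Let $\Psi(x)=\int_0^TH_t(x-W_t)\,dt$. Then, for $y\ge2$,*
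$$E|\{\Psi\ge y\}|\le2\varepsilon^{-1}e^{-y}\iint|H| .$$

*Proof.* Let $u(t,x)=E\exp(\int_t^TH_s(x-W_{s-t})\,ds)-1$. This function solves $-\partial_tu=\frac12\nabla^2u+H(1+u)$ with $u(T)=0$, and the source term is in $L^1\cap L^2$. The energy identity gives
$$0\le\tfrac12\|u(0)\|_2^2=\iint Hu+\iint Hu^2-\int\mathcal E(u)\,dt\le\iint Hu-\varepsilon\iint|H|u^2 .$$
By the Cauchy–Schwarz inequality, $\iint Hu\le\varepsilon^{-1}\iint|H|$. Integrating the equation in space gives $\int E(e^\Psi-1-\Psi)\,dx=\iint Hu$. The integrand is nonnegative, and it is at least $e^y/2$ when $\Psi\ge y$. ∎

The second lemma says that looking at all slices of the sheet costs no more than looking at one.

**Lemma 4.3.** *Let $B'$ be a two-parameter sheet in $\mathbb R^4$. Let $\psi\ge0$ be continuous with compact support, and let $\Lambda>\Lambda_1(\psi)$. For large $L$, $1\le S\le e^{3L}$ and $y\ge0$,*
$$P\Big\{\sup_{z,\ 1\le v\le b}\int_0^S\psi(z-B'(s,v))\,ds\ge y\Big\}\le L^CSe^{-y/\Lambda}+e^{-L}.$$

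*Proof.* Choose $\varepsilon>0$ so that $\tilde\psi(x)=\sup_{D(x,\varepsilon)}\psi$ has $\Lambda_1(\tilde\psi)<\Lambda$. Outside an event of probability $e^{-L}$, the following increments over $[0,S]\times[1,b]$ are all at most $\varepsilon/4$:

- increments in $s$ over lengths at most $L^{-3}$;
- rectangular increments with sides at most $2^{j+1}$ and $2^{-j}L^{-3}$, for $0\le j\le\log_2S+1$.

Suppose that the integral is at least $y$ for some $z$ and $v$. Let $s_0\le s_1$ be the first and last times at which $z-B'(s,v)\in\operatorname{supp}\psi$. Let $j\ge0$ be minimal with $s_1-s_0\le2^j$. Round $s_0$ down to $\bar s\in L^{-3}\mathbb Z$, round $v$ down to $\bar v\in1+2^{-j}L^{-3}\mathbb Z$, and round $z-B'(s_0,v)$ to a point $x$ of a fixed finite $\varepsilon/4$-net. There are at most $CL^6S2^j$ choices.

The path $w(u)=x-B'(\bar s+u,\bar v)+B'(\bar s,\bar v)$ is a Brownian motion of variance $\bar v\ge1$, and $\int_0^\infty\tilde\psi(w)\ge y$. If $j=0$, (F1) bounds the probability of this by $Ce^{-y/\Lambda}$.

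If $j\ge1$, then $w$ also visits $\operatorname{supp}\tilde\psi$ after time $2^{j-1}$. Divide $[0,2^{j-1}]$ into $\lceil L\rceil$ equal intervals. One of them, say $[t_1,t_2]$, can be removed while keeping the integral at least $(1-1/L)y$. Given the path up to $t_1$, a visit after $t_2$ has probability at most $C/(t_2-t_1)\le CL2^{-j}$. Apply (F1) before $t_1$, and again after the first such visit. For each interval, this gives probability at most $CL2^{-j}e^{-y/\Lambda}$. The factor $2^{-j}$ cancels the number of choices of $\bar v$, and we sum over all the choices. ∎

*Proof of Theorem 1.3 when $(N,d)=(2,4)$.* Let $L=\log(1/r)$ and $T=(b-1)r^{-2}$. We have
$$r^{-1}\big(B(1+r^2s,1+r^2t)-B(1,1)\big)=W_t+B'(s,1+r^2t),\tag{4.4}$$
where $B'$ is a sheet, and $W$, $B'$ and $B(1,1)$ are independent. Round $1+r^2t$ down to $v(t)\in1+r^2L^{-3}\mathbb Z$. Outside an event of probability $e^{-L}$, this changes (4.4) by at most $\varepsilon$ on $[0,T]^2$. Define
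$$V_t(z)=\int_0^T\varphi(z-B'(s,v(t)))\,ds,\qquad Y(x)=\int_0^TV_t(x-W_t)\,dt.$$

There are $e^{O(L)}$ distinct potentials $V_t$. Each is dominated by the potential of a standard Brownian motion run for time $bT$. So w.o.p. all of them satisfy (3.1) and (3.2), with $q$ as in Lemma 3.3 and $\eta$ as in Lemma 3.2.

By (1.1) and the Cauchy–Schwarz inequality,
$$\Lambda_2(\varphi)\le\frac3{8\pi^2}<\frac1{2\pi^2}.$$
Apply Lemma 3.4 with $\Lambda=1/(2\pi^2)$. Then apply Lemma 4.3, after scaling, with $S=T/\rho^2$ and $y=\Lambda(\log S+\varepsilon L)$. Outside an event of probability $e^{-\varepsilon L/2}$, we obtain
$$\lambda(z,\rho)\le\pi^{-2}(L-\log\rho)+\varepsilon L$$
for all $t$ and $z$, and all $\rho$ in (3.5). For the other $\rho$, we have $\lambda\le\varepsilon L$. Hence $q(\rho)+\lambda(z,\rho)\le(\pi^{-2}+3\varepsilon)L$ for all $\rho$. Lemma 3.2 and Schur's test for $\mathcal K^k$ give
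$$\Lambda_1(V_t)\le(\pi^{-2}+4\varepsilon)L\quad\text{for all }t.$$

This event depends only on $B'$. On it, Lemma 4.2 gives, for $y$ of order $L^2$,
$$E\big(|\{Y\ge y\}|\bigm| B'\big)\le Cr^{-4}\exp\big(-(1-C\varepsilon)\pi^2y/L\big).$$
Finally, $\mu(D(B(1,1)+rx,(1-\varepsilon)r))\le\frac{\pi^2}2r^4Y(x)$. Take $(1-\varepsilon)r=r_n$ and $y=4\theta(1-\varepsilon)^4L^2/\pi^2$. Markov's inequality and the Borel–Cantelli lemma bound the volume in the theorem by $r_n^{4\theta-C\varepsilon}$ for all large $n$. ∎

## 5. Proof of Theorem 1.4

*Proof when $(N,d)\ne(2,4)$.* Choose $\gamma>\theta^{1/N}$ and $\delta<1-\gamma$ with $2N\delta>s$. Choose $f_\ell\in C_c^\infty$ with $\mathcal E(f_\ell)\le1$ and $f_\ell(0)\ne0$, such that
$$\gamma^N\int_{D(0,1)}f_1^2*\cdots*f_N^2>\theta\Lambda_N(1_{D(0,1)}).$$

Let $L=\log(1/r)$, and use (4.3). Divide $[0,h]$ into intervals of length $2\gamma\|f_\ell\|_2^2Lr^2$. On each interval, recenter $W_\ell$ at its starting point, and rescale space by $1/r$ and time by $1/r^2$. By the Donsker–Varadhan lower bound [11], the resulting occupation measure, divided by $2\gamma L$, lies in a prescribed weak neighbourhood of $f_\ell^2\,dx$ with probability at least $r^{2\gamma+o(1)}$.

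There are $r^{2\delta-2+o(1)}$ independent intervals. So, with probability tending to $1$, a successful interval exists for every $\ell$. These intervals are chosen independently of $Z$, and $E|Z(\mathbf t)-Z(\mathbf t')|^2\le Ch|\mathbf t-\mathbf t'|$ on $Q$. Hence the oscillation of $Z$ on the corresponding box is $o(r)$ in probability.

Let $x$ be the value of $B$ at the lower corner of this box. By weak continuity of convolution, $\mu_Q(D(x,r))\ge\theta\Phi(r)$ if the neighbourhoods are small enough. Take $\varpi=\delta_x$ and $c=\min(\delta,2N\delta-s)$. ∎

For the rest of the section, $(N,d)=(2,4)$. Choose $\alpha\in(4\theta,4-s)$. Then choose $A$ large and $\delta$ small, so that
$$\frac2{A+2}\le\varepsilon,\qquad \alpha(1-\delta)^2\Big(\frac A{A+2}\Big)^4>4\theta.\tag{5.1}$$
We take $\varrho=r/(A+2)$ as unit of length, and set
$$T=h/\varrho^2=e^{2L},\qquad\Lambda_*=L/\pi^2.$$
Use (4.4) with $\varrho$ in place of $r$. Put $v_t=1+\varrho^2t\in[1,1+h]$ and $\omega_t=B'(\cdot,v_t)/\sqrt{v_t}$. Each $\omega_t$ is a standard Brownian motion.

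We first remove the atypical parts of these paths. For a standard Brownian path $\omega$, let $V^0(z)=\int_0^T\varphi(z-\omega(u))\,du$, with truncated potentials $U^0_\rho$. Call $u\in[0,T]$ *good* if $\sup_{[0,T]}|\omega|\le L\sqrt T$ and
$$\big|U^0_\rho(y)-\pi^{-2}\min(\log_+\rho,L)\big|\le\Delta\quad\text{for all }y\in D(\omega(u),1),\ \rho>0,\tag{5.2}$$
$$\int_{D(y,|z|)}V^0(x)V^0(x+z)\,dx\le L^3\quad\text{for all }y,z.\tag{5.3}$$

**Lemma 5.1.** *One can choose $\Delta$, with $\sqrt L\le\Delta=o(L)$, so that $P\{u\text{ is good}\}\to1$ uniformly for $T/L\le u\le T-T/L$.*

*Proof.* For $\rho\le\sqrt T/L^2$, apply (F3) to the past and the future of $u$. With probability tending to $1$, neither would return so close to $\omega(u)$ after time $T/L$. Larger distances contribute $O(\log L)$ in mean. This gives (5.2).

For $|z|\le10$, (5.3) follows from (3.1). For larger $z$, round $y$ and $z$ to $\mathbb Z^4$, and exchange the two times if necessary. It then suffices to bound, for $e^{O(L)}$ pairs $(y,z)$ with $|z|\ge9$, the value at $T$ of
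$$\mathcal A_t=\big|\{u<u'\le t:\ |\omega(u)-y|\le4|z|,\ |\omega(u')-\omega(u)-z|\le3\}\big|.$$
Stop this process when the bound of Lemma 3.1 for $n=1$ fails. In $E(\mathcal A_\infty-\mathcal A_\sigma\mid\mathcal F_\sigma)$, times $u\le\sigma$ contribute at most $CL$, by that bound. Times $u>\sigma$ contribute at most $C|z|^2\cdot|z|^{-2}$. By (F2), w.o.p. $\mathcal A_T\le CL^2$. ∎

Define
$$V^\omega(z)=\int_0^T1_{\{u\text{ good}\}}\varphi(z-\omega(u))\,du,\qquad V_t=V^{\omega_t}(\cdot/\sqrt{v_t}),\qquad Y(x)=\int_0^TV_t(x-W_t)\,dt .$$
The next lemma holds for every realization of $B'$.

**Lemma 5.2.** *Uniformly in $t$, we have $V_t\le C\Delta$ and $\Lambda_1(V_t)\le(1+o(1))\Lambda_*$. Furthermore, fix $0<w<1$ and $c>0$, and put $a=e^{2wL}$. Let either $j=1$ and $\tilde V=V_t$, or $j=2$ and $\tilde V=V_t+V_t(\cdot+z)$ with $\sqrt a\le|z|\le T$. Then, uniformly in $t$, $z$ and $f$,*
$$\int\Big[\frac{\tilde V}{c+w}+\Big(\frac1{j(1-w)}-\frac1c\Big)p_a*\tilde V\Big]f^2\le(1+o(1))\Lambda_*\,\mathcal E(f).\tag{5.4}$$

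*Proof.* Since $v_t\to1$ uniformly, it suffices to consider $V=V^\omega$. The first two claims follow from (5.2) and Schur's test. Also, for all $y$ and $\rho$,
$$\nu(D(y,\rho))\le C\Delta\rho^2,\qquad U_{e^\Delta\rho}(y)-U_\rho(y)\le C\Delta.\tag{5.5}$$
For $y\in\operatorname{supp}V$, these bounds follow from (5.2). For other $y$, compare with the nearest point of the support.

Let $G_a=\int_0^ap_t\,dt=G(x)e^{-|x|^2/2a}$. By (5.2) and Schur's test, the norms of $G_a$ and $G-G_a$ on $L^2(V)$ are at most $(w+o(1))\Lambda_*$ and $(1-w+o(1))\Lambda_*$, respectively.

*Step 1: the bound for $G_a$ also holds on $L^2(\tilde V)$ when $j=2$.* It suffices to show that $G_a$ has norm $o(L)$ as an operator from $L^2(V(\cdot+z))$ to $L^2(V)$. By (5.5), distances greater than $|z|/2$ contribute $O(\Delta)$. Bound the rest by $\sum_iC_i$, where $C_i$ is the part of $G1_{D(0,|z|/2)}$ at distances in $(e^{i\Delta},e^{(i+1)\Delta}]$, and $C_0$ includes the unit ball.

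There are $O(L/\Delta)$ terms, each with row and column integrals $O(\Delta)$. So the products $C_iC_{i'}^*$ with $|i-i'|\le1$ have total norm $O(L\Delta)=o(L^2)$.

Let $i\ge i'+2$. A row integral of $C_iC_{i'}^*$ is at most a constant times
$$\sum_{e^{i\Delta}\le\rho\le|z|}\rho^{-2}\int_{|\xi|\le\min(e^{(i'+1)\Delta},|z|/2)}G(\xi)\int_{D(y,\min(\rho,|z|/2))}V(x+z)V(x+\xi)\,dx\,d\xi ,$$
where the sum is over dyadic $\rho$. Since $|z-\xi|\ge|z|/2$, (5.3) bounds this by $CL^3e^{-2\Delta}$. The column integrals are $O(\Delta^2)$. These products and their adjoints are therefore negligible, and $\|\sum_iC_i\|=o(L)$.

*Step 2.* Let $f_t=-\frac12\nabla^2p_{t/2}*f$. Then
$$f-p_a*f=\int_0^ap_{t/2}*f_t\,dt,\qquad p_a*f=\int_a^\infty p_{t/2}*f_t\,dt.$$
We have $\mathcal E(f)=\mathcal E_1+\mathcal E_2$, where $\mathcal E_1$ and $\mathcal E_2$ are the integrals of $\|f_t\|_2^2$ over these two ranges. By duality, in any weighted $L^2$ space, the squared norms of these two parts of $f$ are at most $\|G_a\|\mathcal E_1$ and $\|G-G_a\|\mathcal E_2$.

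Write $\|\cdot\|_V$ for the norm of $L^2(V)$. Jensen's inequality gives $\|p_a*f\|_{\tilde V}\le\|f\|_{p_a*\tilde V}$. With Step 1, this yields
$$\|f\|_{\tilde V}\le\|f\|_{p_a*\tilde V}+\big((w+o(1))\Lambda_*\mathcal E_1\big)^{1/2},$$
and hence
$$\frac{\|f\|_{\tilde V}^2}{c+w}\le\frac{\|f\|^2_{p_a*\tilde V}}c+(1+o(1))\Lambda_*\mathcal E_1 .$$

On $L^2(p_a*\tilde V)$, the kernel $G_a$ has norm at most $\sup G_a*p_a*\tilde V=O(\Delta)$, by (5.5). Moreover, $p_a*\tilde V$ is $j$ times an average of translates of $V$. Hence
$$\|f\|^2_{p_a*\tilde V}\le j(1-w)\Lambda_*\mathcal E_2+o(L)\mathcal E(f).$$
Divide this by $j(1-w)$, and add it to the previous inequality to obtain (5.4). ∎

We will use Lemma 4.2 in the following form. Let $H_t$ be a fixed linear combination of averages of translates of $V_t/\Lambda_*$, with $\int H_tf^2\le(1+o(1))\mathcal E(f)$. Then $\int|H_t|f^2\le C\mathcal E(f)$. So Lemma 4.2 applies to $(1-\varepsilon')H$ for every $\varepsilon'>0$, conditionally on $B'$, and it gives
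$$E\Big|\Big\{x:\int_0^TH_t(x-W_t)\,dt\ge y\Big\}\Big|\le T^2e^{-(1-o(1))y}\qquad(y\ge cL).\tag{5.6}$$
In particular, this holds for $H_t=V_t/\Lambda_*$, and in that case it is sharp.

**Lemma 5.3.** $E|\{Y\ge\alpha L\Lambda_*\}|\ge T^2e^{-\alpha L-o(L)}$.

*Proof.* Change time by $v_t=e^{\varrho^2\tau}$, and set
$$\Xi_\tau(u)=\varrho^{-1}v_t^{-1/2}B(1+\varrho^2u,v_t)=\Xi_\tau(0)+\omega_t(u).$$
This is a stationary, reversible Ornstein–Uhlenbeck process in path space, and $\Xi_\cdot(0)$ is independent of the paths $\omega_t$. Let $F(\Xi_\tau)=V^{\omega_t}(-\Xi_\tau(0))$ and $x_0=-B(1,1)/\varrho$. Then $Y(x_0)\ge\int_0^{T/2}F(\Xi_\tau)\,d\tau$. Since $x_0$ is independent of $Y$ and has density at most $C\varrho^4$,
$$E\Big(\int_0^{T/2}F(\Xi_\tau)\,d\tau\Big)^m\le C\varrho^4E\int Y^m.\tag{5.7}$$

Let $\xi$ be an independent exponential time of rate $\kappa=L^3/T$, and let $\mathcal R$ be the resolvent of $\Xi$ at $\kappa$. The operator $\sqrt F\mathcal R\sqrt F$ is positive and self-adjoint. Kac's moment formula and Jensen's inequality for its spectral measure give
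$$E\Big(\int_0^\xi F(\Xi_\tau)\,d\tau\Big)^m=\frac{m!}\kappa\big\langle\sqrt F,(\sqrt F\mathcal R\sqrt F)^{m-1}\sqrt F\big\rangle\ge\frac{m!}\kappa\,\frac{\langle F,\mathcal RF\rangle^{m-1}}{(EF)^{m-2}}.\tag{5.8}$$

Clearly $EF\le T\varrho^4(2\pi)^{-2}$. Let $L\le\tau\le T/L^4$. For each component, the variance of $\Xi_0(u)$ is $(1+o(1))\varrho^{-2}$, and the conditional variance of $\Xi_\tau(u')$ given $\Xi_0(u)$ is $(1+o(1))(\tau+|u-u'|)$. Thus
$$E\,\varphi(\Xi_0(u))\varphi(\Xi_\tau(u'))=(1+o(1))\,\varrho^4(2\pi)^{-4}(\tau+|u-u'|)^{-2}.$$
Given the paths $\omega_t$, the pair $(\Xi_0(0),\Xi_\tau(0))$ has density at most $C\varrho^4\tau^{-2}$. By Lemma 5.1, requiring $u$ and $u'$ to be good changes the last expectation by $o(\varrho^4\tau^{-2})$, for $u,u'\in[T/L,T-T/L]$. Integrate over $|u-u'|\le J\tau$, and let $J$ grow slowly. This gives
$$E\,F(\Xi_0)F(\Xi_\tau)\ge(2-o(1))\,T\varrho^4(2\pi)^{-4}\tau^{-1}.$$
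Integrating in $\tau$, we find $\langle F,\mathcal RF\rangle\ge(1-o(1))\Lambda_*T\varrho^4(2\pi)^{-2}$.

Take $m=\lceil\alpha'L\rceil$ with $\alpha'>\alpha$. Since $F\le CT$, the event $\{\xi>T/2\}$ contributes at most $e^{CL^2-L^3/4}$ to (5.8). So (5.7) and (5.8) give
$$E\int Y^m\ge T^2\,m!\,\Lambda_*^m\,e^{-o(L)} .$$
By (5.6) and $\int Y\le CT^2$, the values of $Y/(L\Lambda_*)$ outside $[\alpha,2\alpha'-\alpha]$ contribute at most $T^2m!\Lambda_*^me^{-cL}$, for some $c>0$. Hence
$$E|\{Y\ge\alpha L\Lambda_*\}|\ge T^2m!\,((2\alpha'-\alpha)L)^{-m}e^{-o(L)}.$$
Now let $\alpha'\downarrow\alpha$. ∎

*Proof of Theorem 1.4 when $(N,d)=(2,4)$.* Let $\eta$ be the reciprocal of a large integer, and let $y=\alpha L\Lambda_*$. Let $\mathcal T$ be the set of $x$ such that
$$Y(x)\ge y,\qquad\varphi_A*Y(x)\ge(1-\eta)y,$$
and
$$p_{e^{2wL}}*Y(x)\le(1+\eta)(1-w)^2y\quad\text{for }w=\eta,2\eta,\dots,1-\eta .$$
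If $\sup_{[0,T]}|W|>L\sqrt T$, set $\mathcal T=\varnothing$ instead. This event has probability at most $e^{-cL^2}$, and outside it $\mathcal T\subset D(0,3L\sqrt T)$.

*First moment.* We show that the extra conditions remove a negligible part of $\{Y\ge y\}$. Since $V_t\le C\Delta$, we have $\int V_t(f-\varphi_A*f)^2\le C\Delta\,\mathcal E(f)$. By Jensen's inequality,
$$H_t=\frac4{\eta\Lambda_*}\big(V_t-(1+\eta/2)\varphi_A*V_t\big)$$
then satisfies $\int H_tf^2\le o(1)\mathcal E(f)$. If $Y(x)\ge y$ and the second condition fails, the integral in (5.6) is at least $2\alpha L$.

Suppose instead that $Y(x)\ge y$ and the condition at $w$ fails. Take for $H_t$ the bracket in (5.4), divided by $\Lambda_*$, with $j=1$ and $c=1-w+\gamma$. The integral in (5.6) is at least
$$\alpha L\Big[\frac1{1+\gamma}+\frac{(1+\eta)(1-w)\gamma}{1-w+\gamma}\Big]=\alpha L\,(1+\eta\gamma+O(\gamma^2)).$$
The factor in parentheses exceeds $1$ for small $\gamma>0$. So (5.6) and Lemma 5.3 yield
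$$E|\mathcal T|\ge T^2e^{-\alpha L-o(L)}.\tag{5.9}$$

*Second moment.* Let $w\in\{\eta,\dots,1-\eta\}$ and $e^{wL}\le|z|\le T$. Use (5.4) with $j=2$ and $c=1-w$, that is,
$$H_t=\Lambda_*^{-1}\Big(\tilde V-\frac{p_a*\tilde V}{2(1-w)}\Big).$$
If both $x$ and $x+z$ are in $\mathcal T$, the integral in (5.6) is at least $2\alpha L-(1+\eta)(1-w)\alpha L$. Therefore
$$E|\mathcal T\cap(\mathcal T-z)|\le T^2e^{-\alpha(1+w-\eta)L+o(L)}.$$
With $w=0$, this holds for every $z$, by (5.6) applied to $Y$.

We integrate over the shells $e^{wL}\le|z|\le e^{(w+\eta)L}$. The first shell is extended to the origin, and the last to radius $6L\sqrt T$. Since $\alpha+s<4$, the largest bound comes from the last shell. For $s'\in\{0,s\}$, we obtain
$$E\iint_{\mathcal T\times\mathcal T}(1+|x-x'|)^{-s'}\,dx\,dx'\le T^4e^{-(2\alpha+s')L+9\eta L}.\tag{5.10}$$

By (5.9), (5.10) with $s'=0$ and the Paley–Zygmund inequality, $|\mathcal T|\ge\frac12E|\mathcal T|$ with probability at least $e^{-10\eta L}$. Apply Markov's inequality to (5.10) with $s'=s$. With probability at least $e^{-11\eta L}$, the uniform probability measure on $\mathcal T$ then has energy at most $e^{-sL+21\eta L}$ for the kernel $(1+|x-x'|)^{-s}$.

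Let $\varpi$ be the image of this measure under $x\mapsto B(1,1)+\varrho x$. Its energy for the kernel $(r+|x-x'|)^{-s}$ is at most $h^{-s/2}e^{21\eta L}$. For small $\eta$, this is at most $h^{-2}r^c$ with $c=\delta(4-s)/4$.

Finally, let $x\in\mathcal T$. Since $Y(x)>0$, its image is within $2\varrho\le\varepsilon r$ of $B(Q)$. The second condition in the definition of $\mathcal T$ gives
$$\mu_Q\big(D(B(1,1)+\varrho x,r)\big)\ge(1+h)^{-2}\,\frac{\pi^2}2(A\varrho)^4(1-\eta)\,y .$$
As $L=(1-\delta)\log(1/r)+O(1)$, (5.1) shows that this is at least $2\theta r^4\log^2(1/r)$ for small $\eta$. The event that we used depends only on the increments of $B$ in $Q$. Since $\delta$ and $c$ do not depend on $\eta$, we may let $\eta\to0$ slowly, and the probability is $r^{o(1)}$. ∎
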